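\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref,cleveref}
\usepackage[utf8]{inputenc}

\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\crefname{thrm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}
\crefname{defn}{Definition}{Definitions}
\crefname{section}{Section}{Sections}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}[1]{\mathcal U(#1)}
\newcommand{\Z}{\mathbb Z}
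\newcommand{\F}{\mathbb F}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\sst}{\subseteq}

\begin{document}

\title{The rings over which partial cocycles are globalizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a ring $\A$ unit-complete if every compatible family of units of its direct factors extends to a unit of $\A$. We prove that over such a ring every unital twisted partial action of every group has a globalization, unique up to equivalence, and that in the commutative case partial cohomology is the cohomology of the enveloping action. Conversely, if the elements of $\A$ have central supports, or if $\A$ has only countably many central idempotents, then these properties characterize unit-complete rings. For commutative $\A$, globalizability in a single positive degree is already enough. For arbitrary rings the converse fails, and there is an explicit commutative ring over which the globalizability of partial cocycles is independent of ZFC.
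\end{abstract}

\maketitle

\section*{Introduction}

Restricting a group action to an ideal which is not invariant produces a partial action, and the globalization problem asks which partial actions arise in this way. It was studied for spaces, $C^*$-algebras and sets in \cite{Ab,KL} and for rings in \cite{DE,DdRS}. Many later developments are described in the survey \cite{D}. For a unital ring the answer given in \cite[Theorem~4.5]{DE} is final: a globalization exists precisely when all the domains are unital, and it is then unique. No condition on the ring is involved.

The picture changes in the presence of a twisting. Twisted partial actions were introduced by R.~Exel \cite{E} and brought to ring theory in \cite{DES1}. Over a commutative ring a twisting is a $2$-cocycle of the partial cohomology of M.~Dokuchaev and M.~Khrypchenko \cite{DK}. In \cite{DES2} M.~Dokuchaev, R.~Exel and J.~J.~Sim\'on globalized every unital twisted partial action on a direct product of indecomposable rings (blocks), and proved uniqueness when the enveloping ring is unital. For a commutative product of blocks $\A$, M.~Dokuchaev, M.~Khrypchenko and J.~J.~Sim\'on \cite{DKS} globalized partial cocycles of all degrees and obtained an isomorphism $H^n(G,\A)\cong H^n(G,\U{\M(\B)})$, where $\M(\B)$ is the multiplier ring of the enveloping ring. They treated the additive cohomology theory under the same hypothesis in \cite{DKS2}. For that theory E.~Jerez \cite{J} found a spectral sequence comparing partial and global cohomology, which collapses for countable groups.

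The theorems of \cite{DES2,DKS} hold for all groups, at the price of a strong hypothesis on the ring. It excludes, for instance, the locally constant functions on a Cantor set. The aim of this article is to find out what the right hypothesis is. We call $\A$ \emph{unit-complete} if every compatible family of units of its direct factors extends to a unit of $\A$ (\cref{def-complete}), and we show that all the conclusions of \cite{DES2,DKS} quoted above hold over such rings. Our main result, \cref{main}, says that the condition is also necessary, provided that the elements of $\A$ have central supports or that $\A$ has only countably many central idempotents. For these rings, the existence and uniqueness of globalizations is \emph{equivalent} to unit-completeness. In the commutative case so is existence alone in any one degree $n\ge1$, and so is uniqueness alone in any one degree $n\ge2$. It follows, for example, that the hypothesis of \cite{DKS} is necessary for Banach algebras and for countable algebras over a field other than $\F_2$, whereas for commutative von Neumann regular rings containing $1/2$ the exact condition is self-injectivity.

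The necessary notions are recalled in \cref{sec-background}. In \cref{sec-frames} we describe globalizations by certain graded modules over the partial crossed product, which we call frames. This point of view is close to the Morita theoretic one of \cite{Ab,ADES}. It leads in \cref{sec-existence} to the existence and uniqueness theorems (\cref{twisted-glob,rho-iso}), the second of which rests on the acyclicity of flabby sheaves. The converse is proved in two steps. In \cref{sec-patching} we show that any non-trivial \v Cech cocycle of a certain kind, called a patching system, gives partial actions violating existence and uniqueness. In \cref{sec-necessity} we construct patching systems whose triviality forces units to extend. The construction is a guessing argument on a product of two trees, in the spirit of S.~Shelah's black boxes \cite{Sh2}; trees of a similar kind were used to detect non-vanishing of $\operatorname{Ext}$ in \cite{BS}. The groups obtained in this way are uncountable. \Cref{sec-examples} applies the criterion to several classes of rings and shows, using known results on almost disjoint families, that the side condition in \cref{main} cannot be dropped: there is a ring which is not unit-complete but over which all partial cocycles are globalizable, and there is another one for which this is independent of ZFC (\cref{independence}). For non-commutative rings we characterize existence together with uniqueness, but not existence alone.

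\section{Background on twisted partial actions and partial cohomology}\label{sec-background}

Throughout, $G$ is a group and $\A$ is an associative ring with unity $1_\A$, not necessarily commutative. We write $\E(\A)$ for the Boolean algebra of central idempotents of $\A$. For $e\in\E(\A)$ we denote by $\U{e\A}$ the group of units of the ring $e\A$, and inverses of its elements are taken in $e\A$.

\begin{defn}[see \cite{DES1}]\label{def-tpa}
A \emph{unital twisted partial action} $\af$ of $G$ on $\A$ consists of idempotents $1_g\in\E(\A)$, isomorphisms $\af_g:\D_{g^{-1}}\to\D_g$ between the ideals $\D_g=1_g\A$, and elements $w_{g,h}\in\U{\D_g\D_{gh}}$, such that for all $g,h,t\in G$:
\begin{enumerate}
\item $\D_1=\A$, $\af_1=\mathrm{id}$ and $w_{1,g}=w_{g,1}=1_g$;
\item $\af_g(1_{g^{-1}}1_h)=1_g1_{gh}$;
\item $\af_g\af_h(a)=w_{g,h}\af_{gh}(a)w_{g,h}^{-1}$ for $a\in\D_{h^{-1}}\D_{(gh)^{-1}}$;
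\item $\af_g(1_{g^{-1}}w_{h,t})w_{g,ht}=w_{g,h}w_{gh,t}$.
\end{enumerate}
If $w_{g,h}=1_g1_{gh}$ for all $g,h$, then $\af$ is a \emph{unital partial action}.
\end{defn}

The crossed product $\R=\bigoplus_{g\in G}\D_g\dl_g$ is the associative $G$-graded ring with multiplication $(a\dl_g)(b\dl_h)=a\af_g(1_{g^{-1}}b)w_{g,h}\dl_{gh}$, see \cite{DES1}. We identify $\A$ with $\R_1$ and write $\dl_g$ for $1_g\dl_g$. Then
\begin{align}\label{rules}
\R_g=\A\dl_g=\dl_g\A,\qquad \dl_g1_h=1_{gh}\dl_g,\qquad \dl_g\dl_{g^{-1}}\in\U{\D_g}.
\end{align}

A \emph{twisted global action} $(\bt,u)$ of $G$ on a ring $\B$, possibly without unity, consists of automorphisms $\bt_g$ of $\B$ and units $u_{g,h}$ of the multiplier ring $\M(\B)$, which satisfy the axioms above with all the domains equal to $\B$. The extension of $\bt_g$ to $\M(\B)$ is denoted by the same symbol.

\begin{defn}[see \cite{DES2}]
A \emph{globalization} of $\af$ is a twisted global action $(\bt,u)$ on a ring $\B$ containing $\A$ as an ideal, such that
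\[
\B=\sum_{g\in G}\bt_g(\A),\quad \D_g=\A\cap\bt_g(\A),\quad \af_g=\bt_g|_{\D_{g^{-1}}},\quad w_{g,h}=1_g1_{gh}u_{g,h}.
\]
\end{defn}

Such a ring $\B$ is generated, as an ideal, by the central idempotents $\bt_g(1_\A)$. If $(e_i)$ is any family of central idempotents generating $\B$, then $b\mapsto(e_ib)$ is easily seen to give an isomorphism
\begin{align}\label{multipliers}
\M(\B)\cong\Big\{(b_i)\in\prod_i e_i\B\ \Big|\ e_jb_i=e_ib_j\text{ for all }i,j\Big\}.
\end{align}
The crossed product $\cS=\bigoplus_g\B\Delta_g$ of $(\bt,u)$ is an ideal of $\hat\cS=\bigoplus_g\M(\B)\Delta_g$, in which the $\Delta_g$ are invertible, and $1_\A\cS1_\A$ is identified with $\R$ by $\dl_g=1_g\Delta_g$.

Two globalizations of $\af$ will be called \emph{equivalent} if there is a graded isomorphism $\Phi:\cS\to\cS'$ between their crossed products which is the identity on $\A$. Writing $\Phi(b\Delta_g)=\Phi(b)\e_g\Delta'_g$, one sees what this means for the actions: once $\B$ is identified with $\B'$, they differ by a family of invertible multipliers $\e_g$, as in \cite[Definition~6.1]{DES2}.

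Suppose now that $\A$ is commutative and that $\af$ is a unital partial action. Following \cite{DK}, a \emph{partial $n$-cochain} is a function $w$ on $G^n$ with
\[
w(x_1,\dots,x_n)\in\U{1_{(x_1,\dots,x_n)}\A},\qquad 1_{(x_1,\dots,x_n)}=1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}.
\]
The coboundary is given by the classical multiplicative formula, with first factor $\af_{x_1}(1_{x_1^{-1}}w(x_2,\dots,x_{n+1}))$, and the cohomology groups are denoted by $H^n(G,\A)$. Let $(\B,\bt)$ be the enveloping action of $\af$, that is, its unique globalization with $u=1$ \cite[Theorem~4.5]{DE}. The ring $\B$ is commutative. A classical cochain $u$ with values in $\U{\M(\B)}$ restricts to the partial cochain $1_{(x_1,\dots,x_n)}u(x_1,\dots,x_n)$, and restriction induces homomorphisms
\[
\rho^n:H^n(G,\U{\M(\B)})\to H^n(G,\A).
\]
As in \cite{DKS}, a \emph{globalization} of a partial cocycle $w$ is a classical cocycle which restricts to $w$.

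\begin{lem}\label{rho}
Let $n\ge1$. All partial $n$-cocycles are globalizable if and only if $\rho^n$ is surjective. Any two globalizations of the same partial $n$-cocycle are cohomologous if and only if $\rho^n$ is injective.
\end{lem}
\begin{proof}
Any partial $(n-1)$-cochain $\xi$ is the restriction of the classical cochain $\hat\xi=\xi+1-1_{(x_1,\dots,x_{n-1})}$. So, if a cocycle $u$ restricts to $w\cdot\dl\xi$, then $u\cdot(\dl\hat\xi)^{-1}$ is a globalization of $w$ which is cohomologous to $u$. Both assertions follow.
\end{proof}

We end the section with the two conditions on rings which appear in our main result.

\begin{defn}\label{def-complete}
A family of pairs $(e_i,u_i)$ with $e_i\in\E(\A)$ and $u_i\in\U{e_i\A}$ is a \emph{compatible family of units} if $e_ju_i=e_iu_j$ for all $i,j$. An element $v\in\A$ \emph{extends} it if $e_iv=u_i$ for all $i$. The ring $\A$ is \emph{unit-complete} if every compatible family of units is extended by a unit of $\A$.
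\end{defn}

A finite compatible family is always extended by a unit, as one sees by refining the $e_i$ to orthogonal idempotents. Any direct product of blocks is unit-complete, because the extension can be chosen separately in each block.

\begin{defn}
The ring $\A$ \emph{has central supports} if for each $a\in\A$ there is a smallest $e\in\E(\A)$ with $ea=a$. It is denoted by $[a]$.
\end{defn}

In this case $ea=0$ is equivalent to $e[a]=0$ for $e\in\E(\A)$. Examples are products of blocks, commutative Rickart rings (in particular, commutative von Neumann regular rings), biregular rings, von Neumann algebras, and rings of locally constant functions from a Stone space to a block.

\section{The notion of a frame and its relation with globalization}\label{sec-frames}

In this section $\A$ is arbitrary, and $\af$ is a unital twisted partial action with crossed product $\R$. Modules are unital left modules, and their homomorphisms are written on the right. If $M=\bigoplus_gM_g$ is a graded $\R$-module, then by \eqref{rules}
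\begin{align}\label{bijective}
\text{multiplication by $\dl_x$ is a bijection } 1_{x^{-1}}M_h\to1_xM_{xh}.
\end{align}
An endomorphism $\phi$ of $M$ has \emph{degree} $t$ if $M_g\phi\sst M_{gt}$ for all $g$.

\begin{defn}
A \emph{frame} is a graded $\R$-module $M$ such that $M_g\cong\A$ as an $\A$-module for every $g\in G$. It is \emph{invariant} if it has an automorphism of degree $t$ for every $t\in G$.
\end{defn}

For a globalization with crossed product $\cS$, the $\R$-module $1_\A\cS=\bigoplus_g\A\Delta_g$ is a frame, and it is invariant because of the right multiplications by the $\Delta_t$. We call it the \emph{frame of the globalization}.

Given a frame $M$, let $\T=\bigoplus_t\T_t$ be the graded ring in which $\T_t$ consists of the endomorphisms of degree $t$. By \eqref{rules} the formula
\begin{align}\label{def-e}
me=1_gm\qquad(m\in M_g)
\end{align}
defines an idempotent $e\in\T_1$, and it is clearly central in $\T_1$.

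\begin{prop}\label{frame-to-glob}
Every invariant frame is isomorphic to the frame of a globalization of $\af$.
\end{prop}
\begin{proof}
Let $m_1$ be a free generator of $M_1$. By \eqref{bijective} the map $r\mapsto rm_1$ is an isomorphism of $\R$ onto $Me=\bigoplus_g1_gM_g$. We may therefore identify $\R$ with the graded ring $e\T e$, an element $r$ being the endomorphism which sends $m_1$ to $rm_1$ and annihilates $M(1-e)$. Then $e=1_\A$, and $\A=e\T_1$ is an ideal of $\T_1$.

Choose automorphisms $\tau_t$ of degree $t$, with $\tau_1=1$. The central idempotent $\tau_te\tau_t^{-1}$ of $\T_1$ acts on $M_g$ as multiplication by $1_{gt}$. Evaluating at $m_1$ we get $e\cdot\tau_te\tau_t^{-1}=1_t$, and so $e\tau_te=1_t\tau_t$. Write $e\tau_te=c\dl_t$ with $c\in\D_t$. Since $\T_t=\T_1\tau_t=\tau_t\T_1$, the element $c\dl_t$ generates $\R_t=e\T_te$ both as a left and as a right $\A$-module. Hence $\D_tc=c\D_t=\D_t$, and $c\in\U{\D_t}$. Replacing $\tau_t$ by $(c^{-1}+1-1_t)\tau_t$, we may assume that
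\[
\dl_t=1_t\tau_t\qquad(t\in G).
\]

The formulas $\bt_t(b)=\tau_tb\tau_t^{-1}$ and $u_{g,h}=\tau_g\tau_h\tau_{gh}^{-1}$ define a twisted global action on $\T_1$. Inner automorphisms preserve ideals, so it restricts to the ideal $\B=\sum_t\bt_t(\A)$. We have $\A\cap\bt_t(\A)=1_t\T_1=\D_t$, and consequently $\bt_t(\D_{t^{-1}})=\D_t$. For $a\in\D_{t^{-1}}$,
\[
\af_t(a)\tau_t=\dl_ta=1_t\tau_ta=\bt_t(a)\tau_t .
\]
Moreover, $1_g\bt_g(1_h)=e\bt_g(e)\bt_{gh}(e)=1_g1_{gh}$, which gives
\[
w_{g,h}\tau_{gh}=\dl_g\dl_h=1_g\tau_g1_h\tau_h=1_g1_{gh}u_{g,h}\tau_{gh}.
\]
Thus $(\bt,u)$ is a globalization. Its frame is $\bigoplus_t\A\tau_t$, and $x\mapsto m_1x$ maps it isomorphically onto $M$.
\end{proof}

\begin{prop}\label{frame-equiv}
Let $M$ and $M'$ be the frames of two globalizations of $\af$.
\begin{enumerate}
\item If there is a graded isomorphism $M\to M'$ which sends $1_\A$ to $1_\A$, then the globalizations are equivalent.
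\item If the globalizations are equivalent, then there are a graded automorphism $\theta$ of $\R$, identical on $\A$, and a $\theta$-semilinear graded bijection $M\to M'$.
\end{enumerate}
\end{prop}
\begin{proof}
For (ii) restrict an equivalence to $1_\A\cS1_\A$ and to $1_\A\cS$.

For (i) we first show that right multiplication gives an isomorphism $\hat\cS\to\T$. As the $\Delta_t$ are invertible, it suffices to consider degree $1$. The central idempotents $f_g=\Delta_g^{-1}1_\A\Delta_g$ generate $\B$. Let $\phi\in\T_1$. On $M_g=\A\Delta_g$ it acts as right multiplication by a unique element $b_g\in f_g\B$. The element
\[
x=\Delta_gf_gf_h=(1_\A\Delta_g\Delta_h^{-1}1_\A)(1_\A\Delta_h)
\]
belongs both to $M_g$ and to $\R M_h$. Hence $xb_g=x\phi=xb_h$, that is, $f_hb_g=f_gb_h$. By \eqref{multipliers}, $\phi$ is right multiplication by a unique multiplier of $\B$, as claimed.

Under this isomorphism $1_\A$ corresponds to the idempotent \eqref{def-e}, so $\cS=\hat\cS1_\A\hat\cS$ corresponds to $\T e\T$. A graded isomorphism $M\to M'$ therefore induces a graded isomorphism $\Phi:\cS\to\cS'$ fixing $1_\A$. If it sends $1_\A$ to $1_\A$, then evaluation at this element shows that $\Phi$ is the identity on $\R$.
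\end{proof}

\section{Existence and uniqueness of a globalization}\label{sec-existence}

We shall construct frames and their isomorphisms one degree at a time. For $J\sst G$, a \emph{$J$-graded module} is a family $(M_g)_{g\in J}$ of $\A$-modules with associative biadditive products $\R_{gh^{-1}}\times M_h\to M_g$, $g,h\in J$, which for $g=h$ are the given actions of $\A$. Property \eqref{bijective} remains true whenever $h,xh\in J$.

\begin{lem}\label{iso-lemma}
Let $\A$ be unit-complete, and let $M,N$ be $J$-graded modules such that $M_g\cong N_g\cong f_g\A$ as $\A$-modules, where $f_g\in\E(\A)$. Then $M\cong N$, and the component of the isomorphism in one degree can be prescribed.
\end{lem}
\begin{proof}
Well-order $J$, starting with the distinguished degree. Suppose that $\A$-isomorphisms $\phi_h:M_h\to N_h$ have been chosen for $h<g$ and that they commute with all the products between these degrees. For $h<g$ put $x=gh^{-1}$. By \eqref{bijective} and \eqref{rules} there is a unique $\A$-isomorphism $\psi_h:1_xM_g\to1_xN_g$ such that
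\[
(rm)\psi_h=r(m\phi_h)\qquad(r\in\R_x,\ m\in M_h).
\]
Let $k<g$ and $y=gk^{-1}$. Since $1_y\in\R_y\R_{y^{-1}}$, the module $1_x1_yM_g$ is spanned by the elements $rr'm$ with $r\in\R_y$, $r'\in\R_{kh^{-1}}$ and $m\in M_h$. Both $\psi_h$ and $\psi_k$ send such an element to $rr'(m\phi_h)$, so they agree on $1_x1_yM_g$.

Identify $M_g$ and $N_g$ with $f_g\A$. Then $\psi_h$ is right multiplication by a unit of $1_xf_g\A$, and we have just shown that these units form a compatible family. A unit of $\A$ extending it gives an isomorphism $\phi_g:M_g\to N_g$ extending all the $\psi_h$.

By construction the maps commute with the products from degree $h$ to degree $g$. For the opposite direction take $r\in\R_{x^{-1}}$ and $n\in M_g$, and write $1_xn=\dl_xm$ with $m\in M_h$. Since $r=r1_x$ and $r\dl_x\in\A$, we obtain $(rn)\phi_h=r\dl_x(m\phi_h)=r(n\phi_g)$. This completes the recursion.
\end{proof}

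\begin{lem}\label{frame-exists}
If $\A$ is unit-complete, then a frame exists.
\end{lem}
\begin{proof}
By transfinite recursion it is enough to extend a $J$-graded module $M$, with all $M_g\cong\A$, to one more degree $k\notin J$, in such a way that $M_k\cong\A$. Put $J'=J\cup\{k\}$. By \eqref{rules} we have a decomposition $M=M'\oplus M''$ of $J$-graded modules, where
\[
M'_g=1_{gk^{-1}}M_g,\qquad M''_g=(1_\A-1_{gk^{-1}})M_g.
\]
The components $P_g=\R_{gk^{-1}}\cong1_{gk^{-1}}\A$, $g\in J'$, form a $J'$-graded module with $P_k=\A$. By \cref{iso-lemma} its restriction to $J$ is isomorphic to $M'$. On the other hand, $M''$ becomes $J'$-graded on setting $M''_k=0$, because $\R_{gk^{-1}}\R_{kh^{-1}}M''_h\sst1_{gk^{-1}}M''_g=0$ for $g,h\in J$. So $P\oplus M''$ is the required extension.
\end{proof}

\begin{thrm}\label{twisted-glob}
Let $\A$ be a unit-complete ring. Then every unital twisted partial action of a group on $\A$ has a globalization, and any two of its globalizations are equivalent.
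\end{thrm}
\begin{proof}
Let $M$ be a frame, which exists by \cref{frame-exists}. For $t\in G$ the components $M_{gt}$, $g\in G$, form another frame. It is isomorphic to $M$ by \cref{iso-lemma}, and an isomorphism is an automorphism of $M$ of degree $t$. Thus $M$ is invariant, and \cref{frame-to-glob} gives a globalization. Uniqueness follows from \cref{iso-lemma} and \cref{frame-equiv}(i).
\end{proof}

We turn to cohomology. Let $\A$ be commutative, let $(\B,\bt)$ be the enveloping action of a unital partial action, and put $\Gamma=\U{\M(\B)}$. Write $e_g=\bt_g(1_\A)$, and $e_{\mathbf g}=e_{g_0}\cdots e_{g_n}$ for $\mathbf g=(g_0,\dots,g_n)$. Consider the complexes
\[
K^n=\prod_{\mathbf g\in G^{n+1}}\U{e_{\mathbf g}\B},\qquad L^n=\prod_{\mathbf g\in G^{n+1}}\Gamma,
\]
whose differential is
\[
(\partial f)(g_0,\dots,g_{n+1})=\prod_{i=0}^{n+1}f(g_0,\dots,g_{i-1},g_{i+1},\dots,g_{n+1})^{(-1)^i}.
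\]
The group $G$ acts on both by $(tf)(\mathbf g)=\bt_t(f(t^{-1}\mathbf g))$, and multiplication by the $e_{\mathbf g}$ is a morphism $L\to K$ of complexes of $G$-modules. The usual substitution
\[
w(x_1,\dots,x_n)=f(1,x_1,x_1x_2,\dots,x_1\cdots x_n)
\]
identifies $K^G$ with the complex of partial cochains, $L^G$ with the complex of classical cochains, and $L^G\to K^G$ with restriction.

\begin{lem}\label{cech}
If $H^q(K)$ is trivial for all $q>0$, then every $\rho^n$ is an isomorphism.
\end{lem}
\begin{proof}
By \eqref{multipliers} we have $H^0(K)=\Gamma$, so $L\to K$ is a morphism of resolutions of $\Gamma$ lying over the identity. Since $G$ permutes the factors of $K^n$ and $L^n$ freely, these modules are coinduced from the trivial subgroup, and hence acyclic. Therefore $L^G\to K^G$ is an isomorphism in cohomology.
\end{proof}

\begin{thrm}\label{rho-iso}
Let $\A$ be a commutative unit-complete ring. Then for every unital partial action of a group $G$ on $\A$ and every $n\ge0$ the restriction $\rho^n:H^n(G,\U{\M(\B)})\to H^n(G,\A)$ is an isomorphism.
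\end{thrm}
\begin{proof}
Let $Y$ be the locally compact Stone space whose compact open subsets are the idempotents of $\B$. The rule $e\mapsto\U{e\B}$ defines a sheaf of abelian groups on $Y$. Its sections over an open set $O$ are the compatible families of units indexed by the idempotents contained in $O$, and $K$ is its \v Cech complex for the open cover $(e_g)_{g\in G}$. Since $e_g\B\cong\A$ is unit-complete, the restriction of the sheaf to each $e_g$ is flabby. Flabbiness is a local property \cite[II.3.1]{Go}, and the \v Cech cohomology of a flabby sheaf with respect to any open cover vanishes in positive degrees \cite[II.5.2.3]{Go}. It remains to apply \cref{cech}.
\end{proof}

\section{From patching systems to partial actions}\label{sec-patching}

The obstructions to globalization which we use come from the following objects, in which no group is involved.

\begin{defn}
A \emph{patching system} over $\A$ consists of a set $I$, idempotents $d_{ij}\in\E(\A)$ and elements $c_{ij}\in\U{d_{ij}\A}$, where $i,j\in I$, such that
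\[
d_{ii}=1_\A,\qquad d_{ij}=d_{ji},\qquad d_{ij}d_{jk}\le d_{ik},\qquad c_{ij}c_{jk}=d_{ij}d_{jk}c_{ik}.
\]
It \emph{splits} if there are $v_i\in\U\A$ with $d_{ij}v_i=c_{ij}v_j$ for all $i,j\in I$.
\end{defn}

Note that $c_{ii}=1_\A$ and $c_{ji}=c_{ij}^{-1}$. Let $X$ be the Stone space of $\E(\A)$, and identify central idempotents with clopen subsets of $X$. Each $x\in X$ defines an equivalence relation on $I$, namely $i\sim_xj$ if $x\in d_{ij}$, and we put $I_x=I/{\sim_x}$. For a finite set $F\sst I$, the space $X$ is a finite disjoint union of clopen sets on each of which the restriction of $\sim_x$ to $F$ is constant. We call them the \emph{pieces} of $F$.

Suppose that $(G_x)_{x\in X}$ is a family of subgroups of $G$ such that all the sets $1_g=\{x\mid g\in G_x\}$ are clopen. Then $1_{g^{-1}}=1_g$ and $1_g1_h=1_g1_{gh}$, so the identity maps of the ideals $1_g\A$ form a unital partial action. We call it \emph{stationary}. All the partial actions constructed in this section are of this kind.

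\begin{prop}\label{non-existence}
Let $\A$ be commutative. If some patching system over $\A$ does not split, then there is a stationary partial action of a free abelian group on $\A$ with a partial $1$-cocycle which is not globalizable.
\end{prop}
\begin{proof}
Let $G=\Z^{(I)}$, written additively, and let $G_x$ be the kernel of the natural map $\Z^{(I)}\to\Z^{(I_x)}$. If $g\in\Z^{(F)}$ with $F$ finite, then $1_g$ is a union of pieces of $F$. So we have a stationary partial action, and $1_{i-j}=d_{ij}$.

Let $f$ be a piece of $F$. Choose a representative in each class of the corresponding relation on $F$, let $\bar\imath$ be the representative of the class of $i$, and define a homomorphism $\chi_f:\Z^{(F)}\to\U{f\A}$ by $\chi_f(i)=fc_{i\bar\imath}$. A change of representatives multiplies $\chi_f(i)$ by a factor depending only on the class of $i$. Hence $\chi_f(g)$ is independent of the choices when $f\le1_g$, and these values are compatible with enlarging $F$. Consequently there are elements $w(g)\in\U{1_g\A}$ such that $fw(g)=\chi_f(g)$ whenever $g\in\Z^{(F)}$ and $f\le1_g$. They satisfy
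\[
w(g)w(h)=1_gw(g+h),\qquad w(i-j)=c_{ij}.
\]
The first equality says that $w$ is a partial $1$-cocycle.

Suppose that $u$ is a globalization of $w$, and put $v_g=1_\A u(g)\in\U\A$. Multiplying $u(g+h)=u(g)\bt_g(u(h))$ by $1_g$ gives $1_gv_{g+h}=w(g)v_h$. For $g=i-j$ and $h=j$ this reads $d_{ij}v_i=c_{ij}v_j$, a contradiction.
\end{proof}

\begin{prop}\label{non-uniqueness}
Let $\A$ be arbitrary. If some patching system over $\A$ does not split, then there is a stationary partial action of a locally finite group on $\A$ which, as a twisted partial action, has two inequivalent globalizations. If $\A$ is commutative, then $\rho^2$ is not injective for this action.
\end{prop}
\begin{proof}
We may assume that $d_{ij}\ne1_\A$ for $i\ne j$. Indeed, if we keep one index from each class of the relation $d_{ij}=1_\A$, then a splitting of the smaller system extends by $v_j=c_{ji}v_i$. Adjoin to $I$ a new index $*$, with $d_{*i}=c_{*i}=0$ for the old indices $i$.

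\emph{The group.} Call $y\in\prod_xI_x$ a \emph{section} if there is a locally constant map $\hat y:X\to I$ such that $y_x$ is the class of $\hat y(x)$. Fix one such map for each section. We regard $I$ as a set of sections, represented by constant maps. For sections $y,z$ put $d_{yz}=\{x\mid y_x=z_x\}$, and define $c_{yz}$ by requiring that $fc_{yz}=fc_{ij}$ for each clopen set $f$ on which $\hat y=i$ and $\hat z=j$. This is a patching system on the set of all sections, and it extends the given one.

For $i,j\in I$ let $\sigma_{ij}\in\prod_x\operatorname{Sym}(I_x)$ be the element whose $x$-component interchanges the classes of $i$ and $j$ (and is trivial if they coincide). Let $G$ be the group generated by the $\sigma_{ij}$. Those with $i,j$ in a finite set $F$ generate a subgroup of a finite product of finite symmetric groups, one for each piece of $F$, so $G$ is locally finite. It acts on sections, and $d_{gy,gz}=d_{yz}$. The stabilizers $G_x$ of the class of $*$ define a stationary partial action with $1_g=d_{g*,*}$. In its crossed product the $\dl_g$ commute with $\A$, and $\dl_g\dl_h=1_g\dl_{gh}$.

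\emph{The frame.} Put $y_g=g^{-1}*$, so that $d_{y_hy_g}=1_{gh^{-1}}$. The axioms of a patching system show that
\[
\dl_{gh^{-1}}\cdot am_h=a\,c_{y_hy_g}m_g\qquad(a\in\A)
\]
makes the free $\A$-module $M=\bigoplus_g\A m_g$ a frame. To prove that it is invariant it suffices to find an automorphism of degree $t$ for each generator $t=\sigma_{ij}$. For a section $y$ consider the orthogonal idempotents $p=(1_\A-d_{ij})d_{yi}$ and $q=(1_\A-d_{ij})d_{yj}$. The section $ty$ agrees with $j$ on $p$, with $i$ on $q$, and with $y$ elsewhere. Hence
\[
\nu(y)=p\,c_{yi}c_{j,ty}+q\,c_{yj}c_{i,ty}+(1_\A-p-q)c_{y,ty}
\]
is a unit. We claim that $c_{yz}\nu(z)=\nu(y)c_{ty,tz}$. Both sides lie in $d_{yz}\A$, and on $d_{yz}$ the idempotents $p,q$ are the same for $y$ and $z$. On the three resulting parts of $d_{yz}$ both sides equal $c_{yi}c_{j,tz}$, $c_{yj}c_{i,tz}$ and $c_{y,tz}$, respectively, which proves the claim. Since $y_{gt}=ty_g$, it follows that $m_g\mapsto\nu(y_g)m_{gt}$ is an automorphism of degree $t$. By \cref{frame-to-glob}, $M$ is isomorphic to the frame of a globalization.

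\emph{Inequivalence.} The enveloping action is another globalization. Its frame is $\bigoplus_g\A\Delta_g$, with $\dl_{gh^{-1}}\Delta_h=1_{gh^{-1}}\Delta_g$. Suppose that the two are equivalent. By \cref{frame-equiv}(ii) there is a $\theta$-semilinear bijection $m_g\mapsto v_g\Delta_g$ with $v_g\in\U\A$. Since $\theta$ fixes $\A$, we have $\theta(\dl_g)=z_g\dl_g$, where $z_g$ is a central unit of $\D_g$ and $z_gz_h=1_gz_{gh}$. Semilinearity gives
\begin{align}\label{semilinear}
c_{y_hy_g}v_g=z_{gh^{-1}}v_h.
\end{align}
Take distinct $i,j\ne*$ and put $h=\sigma_{*i}$, $g=\sigma_{*j}$, $\gamma=gh^{-1}$ and $\sigma=\sigma_{ij}$. Then $y_h=i$, $y_g=j$, $1_\gamma=d_{ij}$ and $1_\sigma=1_\A$. At the points of $d_{ij}$ the components of $\gamma$ and $\sigma$ are trivial, and at all other points they are a $3$-cycle and a transposition of the same three letters. Hence $\gamma=\sigma\gamma\sigma^{-1}\gamma^{-1}$. But $k\mapsto d_{ij}z_k$ is a homomorphism from $\langle\gamma,\sigma\rangle$ to an abelian group, so $z_\gamma=d_{ij}$. Now \eqref{semilinear} says that the units $v_{\sigma_{*i}}$ split the given system, a contradiction.

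Finally, let $\A$ be commutative and let $(\bt,u)$ be the globalization obtained from $M$. Its ring is a sum of commutative unital ideals, so it is commutative, and so is its multiplier ring. Thus $\bt$ is an ordinary action, and we may identify it with the enveloping action. Then $u$ is a classical $2$-cocycle with trivial restriction. If $u$ were the coboundary of a cochain $\e$, then multiplying each $\Delta_g$ by $\e_g$ would give an equivalence between the two globalizations. Hence $\rho^2$ is not injective.
\end{proof}

The next lemma carries these examples to higher degrees.

\begin{lem}\label{raise-degree}
Let $\A$ be commutative. Given a unital partial action of $G$ on $\A$, let $G'=G\times\langle t\rangle$, with $t$ of infinite order, act through the projection onto $G$. If $\rho^{n+1}$ is surjective (injective) for $G'$, then $\rho^n$ is surjective (injective) for $G$.
\end{lem}
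\begin{proof}
The two actions have the same enveloping ring, on which $t$ acts trivially. Let $K'$ and $L'$ be the complexes of \cref{sec-existence} for $G'$. For $f\in(K^n)^G$ and $F\in(K'^{\,n+1})^{G'}$ define
\begin{align*}
(\iota f)(g_0t^{m_0},\dots,g_{n+1}t^{m_{n+1}})&=e_{g_{n+1}}f(g_0,\dots,g_n)^{m_{n+1}-m_n},\\
(\pi F)(g_0,\dots,g_n)&=\prod_{i=0}^nF(g_0,\dots,g_i,g_it,\dots,g_nt)^{(-1)^{n-i}}.
\end{align*}
The map $\iota$ is the cup product with the $1$-cocycle $G'\to\Z$ given by the projection, so it commutes with $\partial$. The map $\pi$ is, up to sign, the prism operator comparing $F(\mathbf g)$ with $F(\mathbf gt)$. These two values are equal, because $t$ is central and acts trivially, so $\pi$ also commutes with $\partial$. In $\pi\iota f$ only the factor with $i=n$ is non-trivial, whence $\pi\iota=\mathrm{id}$. The same formulas, without the factor $e_{g_{n+1}}$, define maps for $L$ and $L'$, and they are compatible with restriction. Therefore $\rho^n$ for $G$ is a retract of $\rho^{n+1}$ for $G'$.
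\end{proof}

\section{Necessity of unit-completeness}\label{sec-necessity}

We now show that the splitting of all patching systems forces units to extend. The idea is to record in each index a guess about the values of a splitting at other indices. For any given splitting, some index has guessed correctly.

\begin{prop}\label{two-chains}
Suppose that every patching system over $\A$ splits. Let $(p_\xi)_{\xi<\kappa}$ and $(q_\zeta)_{\zeta<\mu}$ be non-decreasing chains in $\E(\A)$, indexed by ordinals, such that $p_\xi q_\zeta=0$ for all $\xi,\zeta$. Let $(p_\xi,u_\xi)$ be a compatible family of units. Then there is $v\in\U\A$ with $p_\xi v=u_\xi$ and $q_\zeta v=q_\zeta$ for all $\xi,\zeta$.
\end{prop}
\begin{proof}
Let $S$ be the set of all sequences of length at most $\kappa$ with terms in $\U\A$. Let $T$ be the set of all sequences of length at most $\mu$ whose terms are maps $S\to\U\A$. For distinct $s,s'\in S$ denote by $s\wedge s'$ the length of their longest common initial segment. It is smaller than $\kappa$, and for distinct $s,s',s''$ one has
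\begin{align}\label{ultrametric}
s\wedge s''\ge\min(s\wedge s',\,s'\wedge s'').
\end{align}
The same notation is used in $T$.

Put $I=S\times T$. To each $i=(s,t)\in I$ we attach two compatible families of units, $(p_\xi,a_i(\xi))$ and $(q_\zeta,b_i(\zeta))$. If $s$ has length $\kappa$ and the family $(p_\xi,p_\xi s(\xi))$ is compatible, set
\[
a_i(\xi)=u_\xi\,s(\xi)^{-1},
\]
and otherwise set $a_i(\xi)=p_\xi$. If $t$ has length $\mu$ and the family $(q_\zeta,q_\zeta t(\zeta)(s))$ is compatible, set
\[
b_i(\zeta)=q_\zeta\,t(\zeta)(s)^{-1},
\]
and otherwise set $b_i(\zeta)=q_\zeta$. Let $d_{ii}=c_{ii}=1_\A$, and for distinct $i=(s,t)$, $j=(s',t')$ let
\[
(d_{ij},c_{ij})=
\begin{cases}
\big(p_\xi,\ a_i(\xi)a_j(\xi)^{-1}\big),&\text{if }t=t'\text{ and }\xi=s\wedge s',\\
\big(q_\zeta,\ b_i(\zeta)b_j(\zeta)^{-1}\big),&\text{if }s=s'\text{ and }\zeta=t\wedge t',\\
(0,0),&\text{if }s\ne s'\text{ and }t\ne t'.
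\end{cases}
\]
This is a patching system. Indeed, for distinct $i,j,k$ the product $d_{ij}d_{jk}$ vanishes unless the three indices have the same first or the same second coordinate, because $p_\xi q_\zeta=0$. In these two cases the axioms follow from \eqref{ultrametric} and from the compatibility of the families $a_i$ and $b_i$.

Let $(v_i)$ be a splitting. Define $t\in T$ of length $\mu$ recursively by
\[
t(\zeta)(s)=v_{(s,\,t|\zeta)}\qquad(s\in S).
\]
Fix $s\in S$. For $\zeta<\zeta'<\mu$ the indices $(s,t|\zeta)$ and $(s,t|\zeta')$ have $d=c=q_\zeta$, so $q_\zeta t(\zeta)(s)=q_\zeta t(\zeta')(s)$. Thus $b_{(s,t)}$ is given by the displayed formula, and the splitting equation for the indices $(s,t)$ and $(s,t|\zeta)$ becomes
\[
q_\zeta v_{(s,t)}=q_\zeta\,t(\zeta)(s)^{-1}v_{(s,\,t|\zeta)}=q_\zeta.
\]
This holds for every $s\in S$. Keeping $t$ fixed, define $s\in S$ of length $\kappa$ recursively by $s(\xi)=v_{(s|\xi,\,t)}$. As before, the family $(p_\xi,p_\xi s(\xi))$ is compatible, and
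\[
p_\xi v_{(s,t)}=u_\xi\,s(\xi)^{-1}v_{(s|\xi,\,t)}=u_\xi.
\]
So $v=v_{(s,t)}$ is as required.
\end{proof}

\begin{prop}\label{split-implies-complete}
Suppose that $\A$ has central supports or that $\E(\A)$ is countable. If every patching system over $\A$ splits, then $\A$ is unit-complete.
\end{prop}
\begin{proof}
Let $(e_i,u_i)$ be a compatible family of units. If $\E(\A)$ is countable, there is a sequence $p_0\le p_1\le\cdots$ of finite joins of the $e_i$ such that each $e_i$ lies below one of its terms. The $u_i$ determine compatible units of the rings $p_n\A$, and \cref{two-chains}, with $\mu=0$, extends them.

Suppose that $\A$ has central supports. For $v\in\U\A$ put $|v|=[v-1_\A]$, so that $ev=e$ if and only if $e|v|=0$. Write $v\preceq v'$ if $|v|v=|v|v'$. This implies $|v|\le|v'|$, and it follows that $\preceq$ is a partial order on $\U\A$. Let
\[
P=\{v\in\U\A\mid |v|(e_iv-u_i)=0\text{ for all }i\}.
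\]
Clearly $1_\A\in P$. We claim that every well-ordered chain $(v_\xi)$ in $P$ has an upper bound in $P$.

Put $p_\xi=|v_\xi|$, and let $Q$ be the set of central idempotents orthogonal to all the $p_\xi$. By transfinite recursion choose a well-ordered chain $(q_\zeta)$ in $Q$ which has no upper bound in $Q$ outside the chain. \Cref{two-chains} gives a unit $v$ with $p_\xi v=p_\xi v_\xi$ and $q_\zeta v=q_\zeta$. Thus $v_\xi\preceq v$ for all $\xi$, and $q=1_\A-|v|$ is an upper bound of $(q_\zeta)$ in $Q$. For any $q'\in Q$ the join $q\vee q'$ is such an upper bound too. It must belong to the chain, so $q'\le q$. Hence $q$ is the largest element of $Q$. Now
\[
p_\xi(e_iv-u_i)=p_\xi(e_iv_\xi-u_i)=0
\]
for all $\xi$, so $[e_iv-u_i]\in Q$. Therefore $|v|(e_iv-u_i)=0$, and $v\in P$, as claimed.

By Zorn's lemma $P$ has a maximal element $v$. Fix $i$, and put
\[
f=e_i(1_\A-|v|),\qquad v'=(1_\A-f)v+fu_i.
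\]
Then $v'$ is a unit, $v\preceq v'$ and $|v'|\le|v|+f$. For every $j$ the element $e_jv'-u_j$ is annihilated by $|v|$, since $v\in P$, and by $f$, since the family is compatible. So $v'\in P$, and by maximality $v'=v$. Thus $fv=fu_i$, which together with $|v|e_iv=|v|u_i$ gives $e_iv=u_i$.
\end{proof}

We are ready to state the main theorem. In conditions (ii)--(vi) both the group and the action are arbitrary.

\begin{thrm}\label{main}
Let $\A$ be a unital ring which has central supports or has only countably many central idempotents. The following are equivalent:
\begin{enumerate}
\item $\A$ is unit-complete;
\item every unital twisted partial action on $\A$ has a globalization, unique up to equivalence;
\item no unital twisted partial action on $\A$ has two inequivalent globalizations.
\end{enumerate}
If $\A$ is commutative and $n\ge1$ is any fixed integer, they are also equivalent to each of the following:
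\begin{enumerate}\setcounter{enumi}{3}
\item every partial $n$-cocycle with values in $\A$ is globalizable;
\item any two globalizations of a partial $(n+1)$-cocycle with values in $\A$ are cohomologous;
\item $\rho^m:H^m(G,\U{\M(\B)})\to H^m(G,\A)$ is an isomorphism for all $m\ge0$.
\end{enumerate}
Without the assumption on supports or idempotents, it remains true that \textup{(i)} implies all the other conditions, and that each of them implies the splitting of all patching systems over $\A$.
\end{thrm}
\begin{proof}
Condition (i) implies (ii) by \cref{twisted-glob} and, in the commutative case, (vi) by \cref{rho-iso}. Clearly (ii) implies (iii), and (vi) implies (iv) and (v) by \cref{rho}.

Suppose that some patching system does not split. Then (iii) fails by \cref{non-uniqueness}. If $\A$ is commutative, then $\rho^1$ is not always surjective and $\rho^2$ is not always injective, by \cref{non-existence,non-uniqueness}. Applying \cref{raise-degree} $n-1$ times, and then \cref{rho}, we see that (iv) and (v) fail. So each of (ii)--(vi) implies that all patching systems split. Under the assumption of the theorem this gives (i), by \cref{split-implies-complete}.
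\end{proof}

\section{Examples}\label{sec-examples}

We shall say that $\A$ \emph{has the globalization property} if it satisfies condition (ii) of \cref{main}. In the four corollaries below this may be replaced by (iii) or, for commutative rings, by any of (iv)--(vi). The first two show how close the hypothesis of \cite{DES2,DKS} is to being necessary.

\begin{cor}
Let $\A$ be a unital Banach algebra, or an algebra over a field $k\ne\F_2$ with fewer than $2^{\aleph_0}$ units (for instance, a countable one). Then $\A$ has the globalization property if and only if it is a finite product of blocks.
\end{cor}
\begin{proof}
Products of blocks are unit-complete. If $\A$ is not a finite product of blocks, then $\E(\A)$ is infinite, so it contains non-zero orthogonal elements $e_1,e_2,\dots$. Suppose that $\A$ has the globalization property. By the last assertion of \cref{main} and \cref{two-chains}, applied to the chain $e_1+\dots+e_n$, every sequence $u_n\in\U{e_n\A}$ is extended by a unit $v$. In a Banach algebra the choice $u_n=ne_n$ gives $\|v\|\ge n$ for all $n$, which is absurd. In the second case take $c\in k\setminus\{0,1\}$. The choices $u_n\in\{e_n,ce_n\}$ give $2^{\aleph_0}$ distinct units, again a contradiction.
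\end{proof}

\begin{cor}
Suppose that $\A$ has central supports and that $\E(\A)$ is atomic, with atoms $e_\lb$. Then $\A$ has the globalization property if and only if the natural map $\U\A\to\prod_\lb\U{e_\lb\A}$ is surjective.
\end{cor}
\begin{proof}
Surjectivity is a special case of unit-completeness. Conversely, given a compatible family $(f_i,u_i)$, use surjectivity to find a unit $v$ with $e_\lb v=e_\lb u_i$ whenever $e_\lb\le f_i$. The support of $f_iv-u_i$ lies above no atom, so it is zero.
\end{proof}

On the other hand, a ring may have the globalization property and no blocks at all.

\begin{cor}
Every von Neumann regular right self-injective ring has the globalization property. A commutative von Neumann regular ring in which $2$ is invertible has it if and only if it is self-injective.
\end{cor}
\begin{proof}
Let $\A$ be regular and right self-injective, let $(e_i,u_i)$ be a compatible family of units, and put $N=\sum_ie_i\A$. The maps $e_ix\mapsto u_ix$ and $e_ix\mapsto u_i^{-1}x$ define homomorphisms of right modules $N\to\A$, so they are left multiplications by some $a,b\in\A$. By \cite[Proposition~9.5]{Gd}, $N$ is an essential right submodule of $f\A$ for some $f\in\E(\A)$. The elements $ab-1_\A$ and $ba-1_\A$ annihilate $N$, and hence $f$, since $\A$ is non-singular. Thus $fa+1_\A-f$ is a unit which extends the family.

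Conversely, let $\A$ be commutative, regular and unit-complete, with $2$ invertible. Let $\phi:N\to\A$ be a homomorphism defined on an ideal. For the idempotents $e\in N$, the elements $\phi(e)\pm(e-[\phi(e)])$ form two compatible families of units, one for each sign. If $v^+$ and $v^-$ extend them, then $\phi$ agrees with multiplication by $(v^++v^-)/2$ on the idempotents of $N$, which generate $N$. So $\A$ is self-injective by Baer's criterion.
\end{proof}

\begin{cor}
Let $\A$ be the ring of locally constant functions from an infinite Stone space $X$ to a field $k\ne\F_2$. Then $\A$ has the globalization property if and only if $k$ is finite and $X$ is extremally disconnected.
\end{cor}
\begin{proof}
The ring $\A$ is unit-complete exactly when every locally constant map from an open subset of $X$ to $\U k$ extends to a locally constant map $X\to\U k$. If $k$ is infinite, this fails for a map taking distinct values on infinitely many disjoint clopen sets. If $k$ is finite, then, as $|\U k|\ge2$, the condition says that any two disjoint open sets are separated by a clopen set. This is extremal disconnectedness.
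\end{proof}

It remains to see that the assumption in \cref{main} cannot be omitted. Let $W$ be an $\F_2$-vector space of dimension $\aleph_2$, and let $\Lambda=\F_2\oplus W$ be the local ring with $W^2=0$. For an uncountable cardinal $\lb$ let $\A_\lb$ be the ring of all functions $a+b:\lb\to\Lambda$, where $a:\lb\to\F_2$ is constant outside a finite set and $b:\lb\to W$ is non-zero at fewer than $\lb$ points. Its idempotents are the characteristic functions of the finite and cofinite sets, and its units are the elements $1+b$. It is not unit-complete, since for $0\ne c\in W$ no element takes the value $1+c$ at every point.

Denote by $\mathrm{ED}(\lb)$ the following statement: any family of sets of cardinality $\lb$ with pairwise finite intersections can be made pairwise disjoint by removing fewer than $\lb$ points from each member. We need three known facts.
\begin{enumerate}[(a)]
\item $\mathrm{ED}(\beth_\omega)$ is a theorem of ZFC \cite{So,Koj}. Its proof rests on Shelah's revised GCH theorem \cite{Sh1}.
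\item $\mathrm{ED}(\aleph_1)$ holds if $V=L$ \cite{Kom,HJS}.
\item It is consistent with ZFC that there are $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise finite intersections \cite{Ba}.
\end{enumerate}

\begin{thrm}\label{independence}
The commutative ring $\A_{\beth_\omega}$ satisfies conditions \textup{(iv)--(vi)} of \cref{main}, although it is not unit-complete. For the ring $\A_{\aleph_1}$ each of these conditions is independent of ZFC, provided that ZFC is consistent.
\end{thrm}
\begin{proof}
We first show that $\mathrm{ED}(\lb)$ implies (vi) for $\A_\lb$. Take a unital partial action on $\A_\lb$ and use the notation of \cref{cech}. Let $Z$ be the set of primitive idempotents of $\B$, and let $Z_{\mathbf g}$ consist of those lying below $e_{\mathbf g}$. Since $e_g\B\cong\A_\lb$, each $Z_g$ has cardinality $\lb$, and $Z_g\cap Z_h$ is either finite or cofinite in both sets. In the latter case write $g\approx h$; this is an equivalence relation. The group $\U{e_{\mathbf g}\B}$ is the subgroup of
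\[
P_{\mathbf g}=\prod_{z\in Z_{\mathbf g}}\U{z\B}
\]
formed by the families with fewer than $\lb$ non-trivial components. The quotient $Q_{\mathbf g}$ is trivial unless all the entries of $\mathbf g$ are equivalent, in which case it depends only on their class. Taking products over $\mathbf g$ we get an exact sequence of complexes
\[
1\to K\to P\to Q\to1.
\]

For a non-empty set $C$ and an abelian group $N$, the complex of all maps $C^{n+1}\to N$ has cohomology $N$ in degree $0$ and no other cohomology. Both $P$ and $Q$ are products of such complexes. For $P$ there is one factor for each $z\in Z$, with $C=\{g\mid z\le e_g\}$, and for $Q$ there is one for each class $C$ of $\approx$. Hence $H^q(K)$ is trivial for $q\ge2$, and $H^1(K)$ is the cokernel of the natural map
\[
\prod_{z\in Z}\U{z\B}\to\prod_{g\in G_0}Q_g,
\]
where $G_0$ is a set of representatives of the classes. By $\mathrm{ED}(\lb)$ the sets $Z_g$, $g\in G_0$, become disjoint after removing fewer than $\lb$ points from each, so this map is surjective. Now (vi) follows from \cref{cech}, and (iv), (v) follow from \cref{rho}. By (a) and (b), this proves the first assertion and one half of the second.

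For the other half let $(S_i)_{i<\omega_2}$ be a family as in (c), let $s_i:\omega_1\to S_i$ be the increasing enumeration, and let $(b_i)_{i<\omega_2}$ be a basis of $W$. For $i\ne j$ the set $\{\xi\mid s_i(\xi)=s_j(\xi)\}$ is finite. Its characteristic function $d_{ij}$ and the element $c_{ij}=d_{ij}(1+b_i-b_j)$ therefore belong to $\A_{\aleph_1}$, and together with $d_{ii}=c_{ii}=1$ they form a patching system. Suppose that $(v_i)$ splits it. Each $v_i$ equals $1$ outside a countable set, so there is $\xi<\omega_1$ with $v_i(\xi)=1$ for $\aleph_2$ indices $i$. Two of these indices, $i\ne j$, satisfy $s_i(\xi)=s_j(\xi)$. Evaluating $d_{ij}v_i=c_{ij}v_j$ at $\xi$ gives $b_i=b_j$, a contradiction. By the last assertion of \cref{main}, conditions (iv)--(vi) all fail.
\end{proof}

\end{document}
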